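# A normal form for nonlinear exact sequences of Banach spaces without complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Neeb proved that a nonlinear complex $X\xrightarrow{\varphi}Y\xrightarrow{\psi}Z$ of Banach spaces is locally exact, as a sequence of sets, if its linearization is exact and has closed range. We prove that, for separable or reflexive spaces, there are continuous changes of coordinates, tangent to the identity, that make both $\varphi$ and $\psi^{-1}(0)$ linear. No subspace is assumed to be complemented. For arbitrary Banach spaces we obtain the same normal form after adding dummy variables, and a continuous implicit function with an error bound without adding any. In general the coordinate changes cannot be bi-Lipschitz.

## 1. Introduction

Let $X,Y,Z$ be real Banach spaces, and let $\varphi:X\to Y$ and $\psi:Y\to Z$ be defined near $0$. We assume that they are *strictly differentiable at $0$*, with derivatives $a$ and $b$. This means that, for every $\varepsilon>0$, the maps $\varphi-a$ and $\psi-b$ are $\varepsilon$-Lipschitz near $0$. Every $C^1$ map has this property. Our standing hypothesis is
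$$\varphi(0)=0,\qquad \psi\circ\varphi=0,\qquad \operatorname{im}a=\ker b,\qquad \operatorname{im}b\text{ is closed}.\tag{H}$$
Put $N=\ker a$, $K=\ker b$ and $S=\psi^{-1}(0)$.

### Previous results

An and Neeb [AN, Theorem 1.2] proved for $C^1$ maps that (H) forces $S$ and the image of $\varphi$ to coincide near $0$. This extends a finite-dimensional theorem of Weil [We]. They remark that the resulting implicit function is not known to be continuous. They obtain a manifold structure on $S$ when $a$ is injective and $b$ is surjective, so that $\varphi$ itself is a chart.

The related results I know fall into two groups.

- Rank theorems give normal forms, but they assume complemented kernels and ranges; see [Bl, Ma]. Hamilton's theorem for tame Fréchet spaces [Ha] also assumes splittings.
- For a surjective derivative with arbitrary kernel, the Lyusternik–Graves theory gives openness and error bounds [Io]. It also gives continuous local right inverses [CZ, DR]. See [ES] for a recent theorem on continuous right inverses.

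To my knowledge, no normal form was known without complements. Nor was it known that a regular level set is a topological manifold, even in separable spaces.

### New results

Call a closed subspace $K\subset Y$ **admissible** if at least one of the following holds:

1. $K$ is complemented.
2. $K$ is separable.
3. There are an infinite set $\Gamma$ with $|\Gamma|=\operatorname{dens}K$, a bounded operator $T:Y\to c_0(\Gamma)$, and vectors $k_\gamma\in K$ of norm at most $1$ such that $Tk_\gamma$ is the unit vector $\mathbf e_\gamma$.

*Every closed subspace of a separable or reflexive space is admissible* (Lemma 2.1). So are $c_0\subset\ell_\infty$ and the compact operators in $B(\ell_2)$.

A map $h$ is **tangent to the identity** if $h(0)=0$ and $h(x)=x+o(\|x\|)$. A *local homeomorphism* will mean a homeomorphism between relative neighbourhoods of $0$.

**Theorem A (normal form).**

(a) *Assume (H), with $N\subset X$ and $K\subset Y$ admissible. There are local homeomorphisms $\alpha$ of $X$ and $\beta$ of $Y$, tangent to the identity, such that near $0$*
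$$\beta^{-1}\circ\varphi\circ\alpha=a,\qquad \beta^{-1}(S)=K.$$

(b) *Let $f:X\to Y$ be strictly differentiable at $0$, with $f(0)=0$. If $df(0)$ is surjective with admissible kernel, then $f\circ\alpha=df(0)$ for a local homeomorphism $\alpha$ tangent to the identity.*

(c) *Assume only (H). Let $H$ be an infinite-dimensional Hilbert space whose density is at least those of $N$ and $K$. Then the conclusion of (a) holds for the maps $\tilde\varphi(x,v,w)=(\varphi(x),v)$ on $X\times H\times H$ and $\tilde\psi(y,v)=\psi(y)$ on $Y\times H$.*

By the Bartle–Graves theorem, a surjective operator is topologically a product projection. So (b) gives a regular value theorem. If a $C^1$ map on a manifold modelled on separable or reflexive spaces has surjective differential along a fibre, then that fibre is a locally flat topological submanifold. In contrast to [AN, §3], no parametrization has to be supplied.

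**Theorem B (continuous implicit function).** *Assume only (H). There are a constant $C$ and a continuous $X$-valued map $\xi$, defined near $(0,0)\in X\times Y$, such that*
$$\|\xi(x,y)-x\|\le C\|y-\varphi(x)\|,\qquad \|y-\varphi(\xi(x,y))\|\le C\|\psi(y)\|.$$

For $y\in S$ this gives $\varphi(\xi(0,y))=y$. It therefore contains the An–Neeb theorem and shows that their implicit function can be chosen continuous. The case $\psi=0$ belongs to the known results above.

**Proposition C (sharpness).** *There are quadratic polynomial maps between separable reflexive spaces that satisfy (H) and have the following properties. No neighbourhood of $0$ in $S$ embeds bi-Lipschitzly in $K$, and $\varphi:X\to S$ has no Lipschitz local right inverse at $0$.*

Thus $\beta$ cannot in general be a $C^1$ diffeomorphism, or even bi-Lipschitz. The closed range assumption cannot be dropped, by [AN, §2]. I do not know whether admissibility can be dropped from (a) and (b).

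### Method

The main work is Theorem A. Without complements, Newton's iteration does not single out a unique solution. However, the *whole sequence of steps* of an iteration determines, and is determined by, its limit together with a sequence of errors. This gives homeomorphisms after multiplication by a Hilbert space (§5). The idea is a variant of the infinite repetition in Toruńczyk's factor theorem [T74].

We then remove the Hilbert factor (§§6–7). This part is a fibrewise adaptation of the shrinking argument in [T81], in the spirit of [TW]. We prove the version we need in full.

## 2. Tools

We use the following published results.

**(T1)** (Bartle–Graves; see [BP].) A quotient map $Y\to Y/K$ has a continuous section $s_0$ with $\|s_0(z)\|\le2\|z\|$. Hence there is a continuous $\lambda:Y\to K$ with
$$\|y-\lambda(y)\|\le2\operatorname{dist}(y,K).$$
Also, every surjective operator has a continuous section $s$ with $\|s(z)\|\le C\|z\|$.

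**(T2)** (Dugundji; see [BP].) A continuous map from a closed subset of a metric space into a convex subset of a normed space extends continuously to the whole space, with values in that convex set.

**(T3)** (Kadec, Toruńczyk [T81]; Klee, see [BP, Sa].) Infinite-dimensional Banach spaces of equal density are homeomorphic. An infinite-dimensional Hilbert space is homeomorphic to its closed unit ball.

**(T4)** (Unknotting [AM, Ch]; see [Sa, Ch. 2].) A closed set is a *Z-set* if every map of a finite-dimensional cube into the ambient space can be uniformly approximated by maps that miss the set. Let $\mathcal U$ be an open cover of a metrizable manifold $M$ modelled on an infinite-dimensional Hilbert space. Let $h$ be a homeomorphism between Z-sets of $M$. Suppose $h$ is homotopic to the inclusion, with each track in a member of $\mathcal U$. Then $h$ extends to a homeomorphism of $M$ such that each point is joined to its image by a chain of at most $m$ members of $\mathcal U$. Here $m$ is an absolute constant.

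**(T5)** (Kowalsky; see [En, 4.4.9 and 4.4.B].) For infinite $\kappa$, let $J$ be the union of the segments $[0,\mathbf e_\gamma]$ in $\ell_1(\kappa)$. Every complete metric space of density at most $\kappa$ is homeomorphic to a closed subset of $J^{\mathbb N}$.

**(T6)** (Ovsepian–Pełczyński; see [LT, 1.f.4].) A separable infinite-dimensional Banach space has a biorthogonal system $(k_n,f_n)$ with $\|k_n\|=1$ and $\|f_n\|\le20$, such that the $k_n$ span a dense subspace. In particular $f_n\to0$ pointwise.

We also need an elementary majorant. If $0\le\omega(t)=o(t)$ and $\omega(0)=0$, there is a $\frac1{10}$-Lipschitz function $\theta$ on $Y$, vanishing exactly at $0$, with
$$\theta(y)=o(\|y\|),\qquad \theta(y)>\omega(\|y\|)\ \text{ for small }y\ne0.\tag{1}$$
Choose $s_0>0$ such that $\omega(s)+s^2\le s/20$ on $[0,s_0]$, and put
$$\theta(y)=\sup_{0\le s\le s_0}\big(\omega(s)+s^2-\tfrac1{10}(s-\|y\|)_+\big).$$
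Only $s\le2\|y\|$ contribute to the supremum, which gives $\theta(y)=o(\|y\|)$.

**Lemma 2.1.** *Every closed subspace $K$ of a reflexive space $Y$ is admissible.*

*Proof.* We use a standard exhaustion argument, in the style of Amir and Lindenstrauss. We may assume that $\kappa=\operatorname{dens}K$ is uncountable. For $\gamma<\kappa$ we construct $k_\gamma\in K$, $f_\gamma\in Y^*$, and closed subspaces $Y_\gamma$ of density at most $|\gamma|+\aleph_0$.

Choose $Y_\gamma$ so that it contains all earlier $Y_\delta$ and $k_\delta$ and is $1$-norming for the span of the earlier $f_\delta$. Take a set of fewer than $\kappa$ functionals that contains the earlier $f_\delta$ and a $1$-norming set for $Y_\gamma$. Their restrictions cannot span a dense subspace of $K^*$. By reflexivity they all vanish at some unit vector $k_\gamma\in K$.

For $y\in Y_\gamma$ we have $\|k_\gamma-y\|\ge\|y\|$, so $\operatorname{dist}(k_\gamma,Y_\gamma)\ge\frac12$. Choose $f_\gamma$ vanishing on $Y_\gamma$, with $f_\gamma(k_\gamma)=1$ and $\|f_\gamma\|\le2$. The resulting system is biorthogonal.

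Let $\gamma_1<\gamma_2<\cdots$. A weak cluster point of $(f_{\gamma_n})$ lies in the closed span of that sequence. It also vanishes on $\bigcup_nY_{\gamma_n}$, which norms that span, so it is $0$. Hence $f_{\gamma_n}\to0$ weakly. It follows that $T=(f_\gamma)$ maps $Y$ into $c_0(\kappa)$. ∎

## 3. Proof of Theorem B

We use a damped, continuous version of the iteration in [AN]. Choose $C\ge1$ and a continuous section $s:K\to X$ of $a$ such that $\|s(k)\|\le C\|k\|$ and $\operatorname{dist}(y,K)\le C\|by\|$. Work in neighbourhoods where $\varphi-a$ and $\psi-b$ are $\varepsilon$-Lipschitz, with $\varepsilon=1/(20C)$.

Given $(x,y)$, put
$$u=y-\varphi(x),\quad \mu=(\|u\|-8C\|\psi(y)\|)_+,\quad t=\mu/\|u\|,\quad x^+=x+t\,s(\lambda(u)),$$
with $t=0$ if $u=0$. Then $\|x^+-x\|\le3C\mu$, and $x^+$ is continuous in $(x,y)$.

Since $\psi(\varphi(x))=0$, we have $\|bu\|\le\|\psi(y)\|+\varepsilon\|u\|$. If $\mu>0$, this gives $\|u-\lambda(u)\|\le(\frac14+2C\varepsilon)\|u\|$. Therefore
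$$\|y-\varphi(x^+)\|\le(1-t)\|u\|+t\|u-\lambda(u)\|+3C\varepsilon\mu\le\|u\|-\mu/2.$$
So replacing $x$ by $x^+$ at least halves $\mu$.

The iterates stay within $6C\|y-\varphi(x)\|$ of $x$. For small $(x,y)$ they therefore remain in the chosen neighbourhoods and converge uniformly. Their limit $\xi(x,y)$ is continuous and has $\mu=0$. This gives both estimates. ∎

## 4. Reduction of Theorem A to a comparison theorem

Let $K$ be a closed subspace of a Banach space $Y$, and let $\mathcal B$ be a metric space. A **flat family** consists of a closed set $E\subset Y$ containing $0$ and a continuous map $p:E\to\mathcal B$ with the following properties.

**(F0)** The map $p$ has a continuous section $\varsigma$ near $p(0)$, with $\varsigma(p(0))=0$.

Moreover, there is a continuous $E$-valued map $\rho$, defined near $(0,0)\in E\times K$, such that for every $\varepsilon>0$ and all sufficiently small $x,x'\in E$ and $k\in K$:

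**(F1)** If $p(x)=p(x')$, then $\operatorname{dist}(x-x',K)\le\varepsilon\|x-x'\|$.

**(F2)** $p(\rho(x,k))=p(x)$ and $\|\rho(x,k)-x-k\|\le\varepsilon\|k\|$.

A map is *over $\mathcal B$* if it commutes with the given maps to $\mathcal B$. Two flat families $(E,p)$ and $(E',p')$, with the same $K$, $Y$ and $\mathcal B$, are **tangent** if there are continuous maps $j:E\to E'$ and $j':E'\to E$ over $\mathcal B$, defined near $0$ and tangent to the identity.

**Theorem 4.1.** *If $K$ is admissible and $E,E'$ are tangent flat families, there is a local homeomorphism $h:E'\to E$ over $\mathcal B$ that is tangent to the identity.*

*Proof when $K$ is complemented.* Let $\Pi$ be a bounded projection onto $K$. For small $x'\in E'$ put $x_0=j'(x')$ and $x_{n+1}=\rho(x_n,\Pi(x'-x_n))$. By (F2), each step at least halves $\|\Pi(x'-x_n)\|$. The limit $h(x')$ defines a continuous map over $\mathcal B$, tangent to the identity, with $\Pi h=\Pi$.

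Construct $h':E\to E'$ in the same way. By (F1), $\Pi$ is injective on each fibre near $0$. Hence $h$ and $h'$ are mutually inverse near $0$. ∎

The uncomplemented case is proved in §§5–8. We first deduce Theorem A. Let $s$ be the section from §3.

**Step 1: a chart for $S$.** Let $\mathcal B$ be a point. Let $E$ be the intersection of $S$ with a small closed ball, and let $E'=K$.

For small $y,y'\in S$ we have $\|b(y-y')\|\le\varepsilon\|y-y'\|$, which gives (F1). Theorem B and strict differentiability give (F2) for
$$\rho(y,k)=\varphi\big(\xi(0,y)+s(k)\big).$$
The maps $j=\lambda$ and $j'=\rho(0,\cdot)$ show that $E$ and $E'$ are tangent. Theorem 4.1 gives a local homeomorphism $h:K\to S$ tangent to the identity.

**Step 2: extension to $Y$.** If $K$ is complemented, put $\beta(y)=y-\Pi y+h(\Pi y)$. Its inverse is $y\mapsto y+\Pi y-h(\Pi y)$.

Otherwise $Y/K$ is infinite-dimensional. For small $r$, let $A=\{k\in K:0<\|k\|\le r\}$. Both $A$ and $h(A)$ are closed in $Y\setminus\{0\}$, which is a Hilbert manifold by (T3). We claim that they are Z-sets.

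Choose unit vectors $v_n$ with $\operatorname{dist}(v_n-v_l,K)\ge\frac12$ for $n\ne l$. Let $Q$ be compact and $t>0$. Suppose that for every $n$ there is $y_n\in Q$ with $y_n+tv_n\in h(A)$. Choose $n\ne l$ with $\|y_n-y_l\|\le t/10$. The difference of the two corresponding points of $h(A)$ has norm at most $2.1t$, and its distance from $K$ is at least $0.4t$. This contradicts (F1). So some $Q+tv_n$ misses $h(A)$. The same argument applies to $A$, and the claim follows.

By (1), choose $\theta$ with $\|h(k)-k\|<\theta(k)$ on $A$, decreasing $r$ if necessary. Apply (T4) to the straight-line homotopy and the cover by the balls $B(y,\theta(y))$, $y\neq0$. Intersecting balls have radii in ratio at most $11/9$. So the extension $\beta$ of $h|_A$ satisfies
$$\|\beta(y)-y\|\le C'\min\{\theta(y),\theta(\beta(y))\}$$
for a constant $C'$. With $\beta(0)=0$, it is a homeomorphism of $Y$ tangent to the identity. In both cases $\beta=h$ on $K$ near $0$, so $\beta^{-1}(S)=K$ near $0$.

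**Step 3: linearization of $\varphi$.** Now use the subspace $N\subset X$ and the base $\mathcal B=K$. Let $E$ be a small closed ball in $X$ with $p=h^{-1}\varphi$. Let $E'=X$ with $p'=a$; this family is clearly flat.

If $\varphi(x)=\varphi(x')$, then $\|a(x-x')\|\le\varepsilon\|x-x'\|$, which gives (F1) for $E$. Put
$$\rho(x,n)=\xi(x+n,\varphi(x)),\qquad j'(x)=\xi(x,h(ax)),\qquad j(x)=x+s(p(x)-ax).$$
For $n\in N$ we have $\|\varphi(x+n)-\varphi(x)\|\le\varepsilon\|n\|$, so Theorem B gives (F2). The maps $j$ and $j'$ are over $K$. They are tangent to the identity, because $h(ax)-\varphi(x)$ and $p(x)-ax$ are $o(\|x\|)$. The section $j'\circ s$ gives (F0).

Theorem 4.1 now yields $\alpha$ with $\varphi\alpha=ha=\beta a$. This proves (a).

For (b), apply Step 3 with $\varphi=f$, $\psi=0$ and $h=\mathrm{id}_Y$.

For (c), write $H=\ell_2(\Gamma)$. The new kernels are $N\times\{0\}\times H$ and $K\times H$. They satisfy admissibility condition 3, by means of the inclusion $\ell_2(\Gamma)\to c_0(\Gamma)$. So (a) applies. ∎

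## 5. Balls in the fibres are stably trivial

In §§5–7, $(E,p)$ is a flat family, and $K$ is infinite-dimensional and satisfies admissibility condition 2 or 3. Put $\kappa=\operatorname{dens}K$ and $H=\ell_2(\kappa)$.

Fix $\varepsilon\le10^{-4}$; under condition 3, require also $\varepsilon\|T\|\le10^{-2}$. Fix $r\in(0,1)$ such that (F1) and (F2) hold for vectors of norm at most $20r$. For such $x,x'$ in the same fibre,
$$\|\lambda(x'-x)-(x'-x)\|\le2\varepsilon\|x'-x\|.\tag{2}$$

**Lemma 5.1.** *Let $W$ be a metric space. Let $y:W\to Y$, $c:W\to E$ and $\zeta:W\times Y\to[0,\infty)$ be continuous. Suppose that each $\zeta_w=\zeta(w,\cdot)$ is $\frac1{10}$-Lipschitz, and that*
$$\|y(w)\|\le r,\qquad 10\|c(w)-y(w)\|\le\zeta_w(y(w))\le2r.$$
*Put*
$$R=\{(w,x)\in W\times E:\ p(x)=p(c(w)),\ \|x-y(w)\|\le\zeta_w(x)\}.$$
*Then there is a homeomorphism $\Phi:R\times H\to W\times H$ over $W$. It satisfies $\Phi(w,x,v)=(w,v)$ whenever $\zeta_w(y(w))=0$.*

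*Proof.* All constructions below are jointly continuous in $w$, which we mostly suppress. The fibre $R_w$ is closed in $Y$, contains $c$, and lies within $3r$ of $y$.

*A retraction.* Let $x\in E$ with $p(x)=p(c)$ and $d:=\|x-y\|\le11r$. Put
$$\mu(x)=(d-\zeta(x))_+,\qquad t=\mu(x)/d,\qquad x^+=\rho(x,t\lambda(c-x)),$$
with $t=0$ if $d=0$. If $\mu=\mu(x)>0$, then $\zeta(y)\le1.1d$, so $\|c-y\|\le0.11d$. By (2) and (F2),
$$\|x^+-x-t(y-x)\|\le\mu/5.$$
Hence $\|x^+-x\|\le1.2\mu$, $\|x^+-y\|\le d-0.8\mu$ and $\zeta(x^+)\ge\zeta(x)-0.12\mu$. In particular $x^+$ is continuous in $(w,x)$, and $\mu(x^+)\le\mu/2$.

The iterates converge uniformly to a point $\operatorname{ret}(x)\in R_w$, with $\|\operatorname{ret}(x)-x\|\le2.4\mu(x)$. Since $\mu$ is $1.1$-Lipschitz and vanishes on $R_w$,
$$\|\operatorname{ret}(x)-x'\|\le4\|x-x'\|\qquad(x'\in R_w).$$

*Steps inside $R_w$.* Let $\tau$ be the radial retraction of $K$ onto its closed ball of radius $7r$. It is $2$-Lipschitz. For $x\in R_w$ and $k\in K$ put
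$$m(x,k)=\operatorname{ret}(\rho(x,\tau k))\in R_w.$$
Let $x'\in R_w$ and $\ell=\lambda(x'-x)$. Then $\tau\ell=\ell$, so (2) and (F2) give
$$\|\rho(x,\tau k)-x'\|\le2(1+\varepsilon)\|k-\ell\|+4\varepsilon\|x-x'\|.$$
Consequently
$$\|m(x,k)-x'\|\le9\|k-\lambda(x'-x)\|+\tfrac14\|x-x'\|.\tag{3}$$

*The homeomorphism.* Let $L$ be the Banach space of sequences $(s_n)_{n\ge0}$ in $K$ with $\sum2^n\|s_n\|<\infty$. Consider the equations
$$x_0=c,\qquad x_{n+1}=m(x_n,s_n),\qquad s_n=t_n+\lambda(x-x_n).\tag{4}$$

First let $s\in L$ be given. The first two equations define $(x_n)$. By (3) with $x'=x$, we have $\|x_{n+1}-x_n\|\le9\|s_n\|$. Put $x=\lim x_n\in R_w$, and define $t$ by the third equation. Then
$$\sum_{n\ge l}2^n\|x-x_n\|\le18\sum_{n\ge l}2^n\|s_n\|,\tag{5}$$
so $t\in L$.

Conversely, let $(x,t)\in R_w\times L$ be given. Then (4) defines $s_n$ and $x_n$ recursively. By (3), $\|x-x_{n+1}\|\le9\|t_n\|+\frac14\|x-x_n\|$. Hence
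$$\sum_{n\ge l}2^n\|x-x_n\|\le2^{l+1}\|x-x_l\|+36\sum_{n\ge l}2^n\|t_n\|.\tag{6}$$
Thus $x_n\to x$ and $s\in L$. The two constructions are therefore mutually inverse.

In both directions, the point $x$ and each term of the output sequence depend continuously on the input. The right sides of (5) and (6) are continuous in the input and tend to $0$ pointwise as $l\to\infty$. Since $\|s_n-t_n\|\le2\|x-x_n\|$, both maps are continuous for the norm of $L$.

If $\zeta_w(y)=0$, then $R_w=\{y\}$ and $s=t$. Finally, identify $L$ with $H$ by (T3). ∎

## 6. General position

Choose $r_0\in(0,r]$ such that $\varsigma(p(x))$ is defined and has norm at most $r$ for all $x\in E$ with $\|x\|<r_0$. Put
$$\Omega=\{y\in Y:0<\|y\|<r_0\},\qquad G=E\cap\Omega.$$
Let $D$ and $\Sigma$ be the closed unit ball and the unit sphere of $H$. Put
$$M=G\times D,\qquad P=G\times\Sigma,$$
and let $\pi:M\to G$ be the projection. A product with first factor $G$ is regarded as a space over $\mathcal B$ through that factor. In §§6–7, all maps into $G$ are continuous and over $\mathcal B$, and closures of subsets of $G$ are taken in $G$.

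### Approximation

A **gauge** is a $\frac1{10}$-Lipschitz function $\eta$ on $Y$ that is positive on $\Omega$ and zero elsewhere. Every function $f$ on $G$ with positive local lower bounds dominates a gauge, namely
$$\eta(y)=\min\Big\{\tfrac1{10}\operatorname{dist}(y,Y\setminus\Omega),\ \inf_{x\in G}\big(f(x)+\tfrac1{10}\|x-y\|\big)\Big\}.$$
For maps $u,u':Q\to G$, we say that $u'$ is **$\eta$-close** to $u$ if $\|u'(z)-u(z)\|\le\eta(u(z))$ for all $z$. "Arbitrarily close" always refers to gauges.

Let $\mathcal S$ be a family of subsets of $Q$, and let $A\subset G$ be closed. We say that $u$ is **$\mathcal S$-small over $A$** if every point of $A$ has a neighbourhood whose preimage lies in a member of $\mathcal S$.

A family of sets is *discrete* if each point has a neighbourhood meeting at most one member. Discreteness of $(u(F_i))_i$ is a smallness condition over $G$: take for $\mathcal S$ the sets that meet at most one $F_i$.

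**Lemma 6.1.** (a) *If $u$ is $\mathcal S$-small over $A$, so is every map sufficiently close to $u$.*

(b) *Let $\eta_n$ be gauges with $\eta_{n+1}\le\eta_n/4$, and let $u_{n+1}$ be $\eta_n$-close to $u_n$. Then $u_n$ converges uniformly to a map into $G$ that is $2\eta_n$-close to $u_n$ for every $n$.*

*Proof.* (a) Let $f(x)$ be the supremum of the $t\in(0,1]$ for which $u^{-1}(B(x,t))$ lies in a member of $\mathcal S$, with $\sup\emptyset=0$. The function $f$ is $1$-Lipschitz and positive on $A$. Take a gauge $\eta\le\frac14\max\{f,\operatorname{dist}(\cdot,A)\}$.

Suppose that $u'$ is $\eta$-close to $u$, that $y\in A$, and that $\|u'(z)-y\|<f(y)/4$. Then $d=\|u(z)-y\|$ satisfies $d<f(y)/2+d/4$. So $d<\frac23f(y)$, which proves (a).

(b) We have $\eta_{n+1}(u_{n+1}(z))\le\frac12\eta_n(u_n(z))$. So the total displacement after stage $n$ is at most $2\eta_n(u_n(z))$. This is at most $\frac15\operatorname{dist}(u_n(z),Y\setminus\Omega)$, so the limit lies in $G$. ∎

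We use the lemma as follows. Suppose that countably many smallness conditions can be achieved one after another by arbitrarily small modifications. Then the modifications can be chosen so that the limit satisfies all the conditions and is as close as we wish to the initial map.

### Coordinates along the fibres

Apply Lemma 5.1 with $W=p(G)$, $y=c=\varsigma$ and $\zeta\equiv2r$. For $x\in G$ we have $(p(x),x)\in R$. Define $\iota:G\to H$ by $\Phi(p(x),x,0)=(p(x),\iota(x))$. Since $\Phi$ is a homeomorphism, we have:

**(C1)** A sequence in $G$ converges in $G$ if its images under $p$, $\iota$ and $1/\operatorname{dist}(\cdot,Y\setminus\Omega)$ converge in $p(G)$, $H$ and $\mathbb R$, respectively.

If $K$ is separable, take a dense sequence $(v_i)$ in $H$. For $x\in G$, let $x_i$ be the $E$-component of $\Phi^{-1}(p(x),v_i)$. Then:

**(C2)** Each $x_i$ is a continuous function of $p(x)$. Moreover $p(x_i)=p(x)$, $\|x_i\|\le3r$, and $\inf_i\|x-x_i\|=0$.

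**Lemma 6.2.** *There are a set $\Gamma$ of cardinality $\kappa$, a continuous map $T:G\to c_0(\Gamma)$, a linear map $T_0:K\to c_0(\Gamma)$, and vectors $k_\gamma\in K$ of norm at most $1$, such that $T_0k_\gamma=\mathbf e_\gamma$ and*
$$\|T(\rho(x,k))-T(x)-T_0k\|\le\|k\|/100\tag{7}$$
*whenever $\|k\|\le r$ and $x,\rho(x,k)\in G$.*

*Proof.* Under admissibility condition 3, use the given operator for both $T$ and $T_0$.

Now let $K$ be separable. Take $(k_n,f_n)$ from (T6), and extend each $f_n$ to $Y$ with the same norm. Put $T_0k=(f_n(k))_n$ and $\delta=20\varepsilon$. With $x_i$ as in (C2), define
$$q_{j,n}(x)=\max_{i\le j}\big(|f_n(x_i-x_j)|-\delta\|x_i-x_j\|\big)\ge0,$$
$$T_n(x)=f_n(x)-\min_{j\le n}\big[f_n(x_j)+q_{j,n}(x)+\delta\|x-x_j\|\big].$$
For fixed $j$, the functions $q_{j,n}$ are equicontinuous. They tend to $0$ pointwise as $n\to\infty$, by (F1) and because $f_n\to0$ on $K$.

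For all $i,j$ we have $f_n(x_i-x_j)\le\delta\|x_i-x_j\|+q_{i,n}+q_{j,n}$. So, for $i\le n$, the minimum differs from $f_n(x_i)$ by at most $q_{i,n}+\delta\|x-x_i\|$. Hence
$$|T_n(x)|\le21\|x-x_i\|+q_{i,n}(x)\qquad(n\ge i).$$
Given a point of $G$ and $t>0$, it follows from (C2) that $|T_n|<t$ on a fixed neighbourhood of that point for all large $n$. Thus $T=(T_n)$ is a continuous map into $c_0$.

Each $T_n-f_n$ is $\delta$-Lipschitz on every fibre. So the left side of (7) is at most $(20\varepsilon+\delta(1+\varepsilon))\|k\|\le\|k\|/100$. ∎

**Lemma 6.3.** *Let $Q$ be a metric space and $u:Q\to G$ a map. Let $(F_i)$ be a discrete family of at most $\kappa$ closed subsets of $Q$, and let $F$ be a closed set disjoint from all of them. Then there are maps $u'$ arbitrarily close to $u$ such that $u'=u$ on $F$ and $(u'(F_i))$ is discrete in $G$.*

*Proof.* Write $\Gamma=I\times\mathbb N$, where $I$ contains the index set of the family. Fix a gauge $\eta$. By continuity of $T$ and a partition of unity, there is a continuous $\nu:G\to[1,\infty)$ with
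$$|T_{i,n}(x)|\le\eta(x)/100\qquad\text{for all }i\in I\text{ and all }n\ge\nu(x)-1.$$
Let $k_i(t)$, $t\ge1$, be the piecewise affine path with $k_i(n)=k_{i,n}$. Put
$$c_i(x)=\rho\big(x,\eta(x)k_i(\nu(x))\big)\in G.$$

We claim that $(c_i(G))$ is discrete. Let $i\ne i'$, and suppose that $\nu(x)\ge\nu(x')$. Choose $n\ge\nu(x)-1$ such that $k_{i,n}$ has coefficient at least $\frac12$ in $k_i(\nu(x))$. By (7),
$$T_{i,n}(c_i(x))\ge0.48\,\eta(x),\qquad |T_{i,n}(c_{i'}(x'))|\le0.02\,\eta(x').$$
Suppose that both $c_i(x)$ and $c_{i'}(x')$ lie within $\eta(y)$ of a point $y\in G$. Then $\eta(x)$ and $\eta(x')$ lie between $\eta(y)/2$ and $2\eta(y)$. Hence
$$\|T(c_i(x))-T(c_{i'}(x'))\|\ge\eta(y)/5.$$
Continuity of $T$ at $y$ proves the claim.

By (T2) there is a continuous map $k$ from $Q$ to the closed unit ball of $K$ that equals $k_i\circ\nu\circ u$ on $F_i$ and $0$ on $F$. Put $u'(z)=\rho(u(z),\eta(u(z))k(z))$. This map is $2\eta$-close to $u$. It equals $u$ on $F$ and $c_i\circ u$ on $F_i$. ∎

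Call a nonempty closed set $A\subset G$ **thin** if there is a map $c:G\times[0,1]\to G$ such that $\|c(x,t)-x\|\le t$ for all $x,t$, and
$$A\cap\overline{c(G\times[t,1])}=\emptyset\qquad\text{for every }t>0.$$

**Lemma 6.4.** *Arbitrarily close to $\pi|_P$ there are closed embeddings $e:P\to G$ with thin image.*

*Proof.* For rationals $0<q'<q<1$, consider the discrete family in $J$ consisting of the set $\{v:\|v\|\le q'\}$ and the segments $[q\mathbf e_\gamma,\mathbf e_\gamma]$. Suppose that, for each of these families, some tail of a given sequence in $J$ meets at most one member. Then the norms of the sequence converge. If their limit is positive, the sequence eventually lies on one segment. So the sequence converges.

Map $P$ to $H\times\mathbb R\times\Sigma$ by
$$(x,\sigma)\mapsto\big(\iota(x),\,1/\operatorname{dist}(x,Y\setminus\Omega),\,\sigma\big).$$
Embed the target as a closed subset of $J^{\mathbb N}$, using (T5). Pull back the above families under every coordinate. This gives countably many discrete closed families $\mathcal F_1,\mathcal F_2,\dots$ in $P$, each of cardinality at most $\kappa$.

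Suppose that $e:P\to G$ maps every $\mathcal F_n$ to a discrete family. If $e(z_l)$ converges in $G$, then the images of $z_l$ in $J^{\mathbb N}$ converge. Also $p(\pi z_l)=p(e(z_l))$ converges in $p(G)$. By (C1), $z_l$ converges in $P$. A continuous map with this property is a closed embedding.

Now start with the projection $P\sqcup(G\times[0,1])\to G$. At stage $n$, apply Lemma 6.3 twice:

- Make the image of $\mathcal F_n$ discrete, without changing the map on $G\times[0,1]$.
- Make the image of the pair $\{P,\ G\times[2^{-n},1]\}$ discrete. Do not change the map on $G\times[0,2^{-n-1}]$, and move points by at most $2^{-n-2}$.

By Lemma 6.1, we can arrange that the limit keeps all these properties. Let $e$ and $c$ be its restrictions to $P$ and to $G\times[0,1]$. Then $e$ is a closed embedding, and
$$\|c(x,t)-x\|\le\sum_{n:\,2^{-n-1}<t}2^{-n-2}\le t.$$
So $c$ shows that $e(P)$ is thin. ∎

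## 7. Removing the Hilbert factor

The aim of this section is the following result.

**Proposition 7.1.** *Arbitrarily close to $\pi:M\to G$ there are homeomorphisms over $\mathcal B$.*

An **automorphism** means a homeomorphism of $M$ over $\mathcal B$.

**Lemma 7.2.** *Let $\zeta\ge0$ be a $\frac1{10}$-Lipschitz function on $Y$ that vanishes off $\Omega$. Let $e:G\times(\Sigma\cup\{0\})\to G$ be $\zeta$-close to $\pi$, with $e(x,0)=x$. Then there is an automorphism $g$ such that $\pi g$ extends $e$ and is $\zeta$-close to $\pi$. We can also arrange either one of the following:*

(i) *$g$ fixes $G\times\{0\}$ pointwise, and fixes every $(x,v)$ with $\zeta(x)=0$.*

(ii) *If $e|_P$ is a closed embedding, then $g(z)=(e(z),0)$ for $z\in P$.*

*Proof.* Let
$$R=\{(x,x')\in G\times G:\ p(x)=p(x'),\ \|x-x'\|\le\zeta(x)\}.$$
If $\|x-x'\|\le\zeta(x)$ and one of $x,x'$ lies in $\Omega$, then so does the other. So Lemma 5.1 applies to both projections $R\to G$, with $y=c=\mathrm{id}$. For the first projection take $\zeta_x\equiv\zeta(x)$. For the second take $\zeta_{x'}=\zeta$.

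We obtain homeomorphisms $\Phi_1,\Phi_2:R\times H\to G\times H$. The homeomorphism $\Psi=\Phi_2\Phi_1^{-1}$ is over $\mathcal B$. It moves the first coordinate $x$ by at most $\zeta(x)$, and it is the identity where $\zeta(x)=0$.

The set $\Sigma\cup\{0\}$ is a Z-set in $D$. By (T3) and (T4), we can identify $D$ with $H\times H$ so that $0=(0,0)$ and $\Sigma\cup\{0\}=F\times\{0\}$, with $F\subset H$ closed.

For $(x,v)\in G\times F$, let $w(x,v)$ be the $H$-component of $\Phi_1(x,e(x,v,0),0)$. It vanishes where $\zeta(x)=0$. By (T2), extend $w$ to $G\times H$ so that it still vanishes wherever $\zeta(x)=0$. Define
$$g_0(x,v,s)=(x',v,s'),\qquad\text{where }(x',s')=\Psi(x,s+w(x,v)).$$
Then $g_0$ is an automorphism, and it is the identity where $\zeta(x)=0$. The map $\pi g_0$ extends $e$ and is $\zeta$-close to $\pi$.

Finally, follow $g_0$ by a translation $(x,v)\mapsto(x,v-f(x))$, where $f:G\to H\times H$ is continuous. For (i), define $f$ by $g_0(x,0)=(x,f(x))$. For (ii), define $f$ on the closed set $e(P)$ by $g_0(z)=(e(z),f(e(z)))$, and extend it by (T2). ∎

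From now on $D$ is again the unit ball. A gauge $\eta$ is **adapted** to an open cover $\mathcal U$ of $M$ if, for each $y\in G$, the set
$$U_y=\{(x,v)\in M:\ \|x-y\|\le\eta(y)+3\eta(x),\ \|v\|\le3\eta(x)\}$$
lies in a member of $\mathcal U$. On $U_y$, both $\|x-y\|$ and $\|v\|$ are at most $6\eta(y)$. So all sufficiently small gauges are adapted.

**Lemma 7.3.** *Let $A$ be thin, $\mathcal U$ an open cover of $M$, $\eta$ a gauge, and $\delta>0$. There is an automorphism $h$ such that $\pi h$ is $\eta$-close to $\pi$ and $\mathcal U$-small over $A$. It fixes $G\times\{0\}$ pointwise, and fixes every $(x,v)$ with $\operatorname{dist}(x,A)\ge\delta$.*

*Proof.* We may assume that $\eta$ is adapted to $\mathcal U$. Put
$$\zeta=\min\{\eta,\ \tfrac1{10}(\delta-\operatorname{dist}(\cdot,A))_+\},\qquad \bar c(x)=c(x,\zeta(x)),$$
where $c$ shows that $A$ is thin.

If $\bar c(x_l)\to y\in A$, then $\zeta(x_l)\to0$. Hence $x_l\to y$ and $\zeta(y)=0$, which is false. So $\bar c(G)$ has an open neighbourhood $O$ whose closure misses $A$.

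Apply Lemma 7.2(i), with $e(x,\sigma)=\bar c(x)$ on $P$, to obtain $g$. The open set $O_1=(\pi g)^{-1}(O)$ contains $P$. It also contains $\{x\}\times D$ whenever $\zeta(x)=0$.

There is a continuous $t:P\to(0,1)$ with these properties:

- $t(x,\sigma)\ge\eta(x)$, with equality when $\zeta(x)=0$;
- $(x,s\sigma)\in O_1$ for $t(x,\sigma)\le s\le1$.

Indeed, near a point with $\zeta(x)=0$ the function $\eta(x)$ works. Near any other point a constant close to $1$ works. Combine these local choices by a partition of unity.

Put $q(x,s\sigma)=(x,\chi(s)\sigma)$, where $\chi$ is the piecewise affine map with nodes $0\mapsto0$, $\eta(x)\mapsto t(x,\sigma)$ and $1\mapsto1$. Since $s\le\chi(s)\le s/\eta(x)$, both $q$ and $q^{-1}$ are continuous along $G\times\{0\}$. So $q$ is an automorphism, with $\pi q=\pi$.

Let $h=gq$. It has the required fixed points, and $\pi h$ is $\eta$-close to $\pi$. If $\|v\|\ge\eta(x)$, then $\pi h(x,v)\in O$. So for $y\in A$, the preimage under $\pi h$ of $B(y,\eta(y))\setminus\overline O$ lies in $U_y$. ∎

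**Lemma 7.4.** *Let $A$ be thin. Arbitrarily close to $\pi$ there are maps $u:M\to G$ such that:*

(a) *$u(x,0)=x$ for all $x\in G$.*

(b) *If $u(m_l)\to y\in A$, then $m_l\to(y,0)$.*

(c) *Arbitrarily close to $u$ there are maps $\pi g$ with $g$ an automorphism.*

*Proof.* Fix a complete compatible metric on $M$. Let $\mathcal U_n$ be the cover by open sets of diameter less than $1/n$. Put $V_n=\{x\in G:\operatorname{dist}(x,A)>1/n\}$.

Put $g_0=\mathrm{id}$ and $g_n=h_ng_{n-1}$, where $h_n$ is given by Lemma 7.3 for the cover $g_{n-1}(\mathcal U_n)$ and $\delta=1/n$. Then $\pi g_n$ is $\mathcal U_n$-small over $A$, and it can be taken arbitrarily close to $\pi g_{n-1}$. By Lemma 6.1 we can arrange that $u=\lim\pi g_n$ is $\mathcal U_n$-small over $A$ for every $n$. Property (a) is clear, and (b) follows from (a) and this smallness. In particular $u^{-1}(A)=A\times\{0\}$.

For $l\ge n$, the map $h_l$ fixes $V_n\times D$ pointwise. So $g_l=g_n$ on the open set $M_n=g_n^{-1}(V_n\times D)$. The sets $M_n$ increase, and their union is $u^{-1}(G\setminus A)$. Hence the $g_n$ define a homeomorphism
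$$g_\infty:M\setminus(A\times\{0\})\to(G\setminus A)\times D\qquad\text{with }\pi g_\infty=u.$$

For (c), repeat the construction to get $u'$ and $g'_\infty$, with $u'$ being $\eta'$-close to $\pi$ for a given gauge $\eta'$. Let $g=(g'_\infty)^{-1}g_\infty$, extended by the identity on $A\times\{0\}$. Then $u'g=u$. By (b) for $u'$ and for $u$, both $g$ and $g^{-1}$ are continuous along $A\times\{0\}$. So $g$ is an automorphism. The map $u=u'g$ is $\eta'$-close to $\pi g$, and therefore $\pi g$ is $2\eta'$-close to $u$. ∎

**Lemma 7.5.** *Let $\mathcal U$ be an open cover of $M$. Arbitrarily close to $\pi$ there are maps $\pi g$, with $g$ an automorphism, that are $\mathcal U$-small over $G$.*

*Proof.* Let $\eta$ be adapted to $\mathcal U$. Choose the following, with $e$, $\pi g$ and $u$ each $\eta$-close to $\pi$:

- a closed embedding $e:P\to G$ with thin image $A$, by Lemma 6.4;
- an automorphism $g$ with $g(z)=(e(z),0)$ on $P$, by Lemma 7.2(ii);
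- a map $u$ as in Lemma 7.4 for this set $A$.

The map $f=ug$ is $3\eta$-close to $\pi$ and extends $e$. Moreover,
$$f(m_l)\to e(z)\ \Longrightarrow\ m_l\to z\qquad(z\in P).\tag{8}$$
We construct an automorphism $q$ with $\pi q=\pi$ such that $fq^{-1}$ is $\mathcal U$-small over $G$. Lemmas 7.4(c) and 6.1(a) then finish the proof.

*Target levels.* For $z=(x,\sigma)\in P$ and $t\in[0,1]$, write $[z,t]=(x,(1-t)\sigma)$ and call $t$ the *depth*.

By compactness of $[0,1]$ and a partition of unity, there is a continuous function $\delta$ on $P$, with $0<\delta(z)\le\eta(x)$, that has the following property. Each $z$ has an open neighbourhood $V_z\subset P$ such that $[V_z,I]$ lies in a member of $\mathcal U$ for every interval $I\subset[0,1]$ of length at most $4\delta(z)$. Put
$$\ell_n(z)=(1-\eta(x))(1-\delta(z))^n\qquad(n\ge0).$$
Then $0<\ell_n-\ell_{n+1}\le\delta$, and $\ell_n\to0$ locally uniformly. Shrink $V_z$ so that $|\ell_n(z')-\ell_n(z)|\le\delta(z)$ for all $z'\in V_z$ and all $n$. By (8), there are open sets $O_z\ni e(z)$ with $f^{-1}(O_z)\subset[V_z,[0,1)]$.

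*Collars.* Starting with $t_0=\ell_0$, choose continuous functions $0<t_{n+1}\le t_n/2$ on $P$. Put $C_n=\{[z,t]:t\le t_n(z)\}$ and $F_n=\overline{f(C_n)}$. We require that
$$F_1\subset\bigcup_zO_z,\qquad F_{n+1}\cap\overline{f(M\setminus C_n)}=\emptyset.$$
This can be done inductively. By (8), the set $\overline{f(M\setminus C_n)}$ misses $A$. Choose a neighbourhood of $A$ whose closure misses this set and lies in $\bigcup_zO_z$. Its preimage under $f$ is a neighbourhood of $P$, so it contains a collar $C_{n+1}$.

Let $q$ preserve each ray $[z,[0,1]]$ and fix the points of depth $0$ or of depth at least $t_0(z)$. Let it map the depth interval $[t_{n+1}(z),t_n(z)]$ affinely and increasingly onto $[\ell_{n+1}(z),\ell_n(z)]$. Both sequences tend to $0$ locally uniformly, and $q$ is the identity near $G\times\{0\}$. So $q$ is an automorphism.

*Smallness.* For each $y\in G$ we give a neighbourhood $O$ such that $q(f^{-1}(O))$ lies in a member of $\mathcal U$.

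1. Suppose $y\notin F_2$. Take $O=B(y,\eta(y))\setminus F_2$. Every point $(x,v)$ of $q(f^{-1}(O))$ has depth greater than $\ell_2\ge1-3\eta(x)$. So it lies in $U_y$.

2. Suppose $y\in F_n\setminus F_{n+1}$ with $n\ge2$. Choose $z$ with $y\in O_z$, and take
$$O=O_z\setminus\big(F_{n+1}\cup\overline{f(M\setminus C_{n-1})}\big).$$
Then $f^{-1}(O)\subset C_{n-1}\setminus C_{n+1}$. So $q(f^{-1}(O))\subset[V_z,I]$, where $I$ consists of the depths within $2\delta(z)$ of $\ell_n(z)$.

3. Suppose $y\in F_n$ for all $n$. Choose $z$ with $y\in O_z$, and $n$ with $\ell_n(z)\le\delta(z)$. Take $O=O_z\setminus\overline{f(M\setminus C_n)}$. Then $q(f^{-1}(O))\subset[V_z,[0,2\delta(z)]]$. ∎

*Proof of Proposition 7.1.* Let $\mathcal U_n$ be as in the proof of Lemma 7.4. Put $g_0=\mathrm{id}$ and $g_n=h_ng_{n-1}$, where $h_n$ is given by Lemma 7.5 for the cover $g_{n-1}(\mathcal U_n)$. By Lemma 6.1 we can arrange that $u=\lim\pi g_n$ is as close to $\pi$ as we wish and is $\mathcal U_n$-small over $G$ for every $n$.

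If $u(m_l)$ converges in $G$, then $(m_l)$ is Cauchy and therefore converges. So $u$ is a closed embedding. Its image is dense, because $u$ is a uniform limit of surjections. Hence $u$ is a homeomorphism. ∎

## 8. End of the proof of Theorem 4.1

Let $K$ be admissible and uncomplemented. Then $K$ is infinite-dimensional, and §§5–7 apply to both $E$ and $E'$. Choose $r$ and $r_0$ suitable for both, and put $G=E\cap\Omega$ and $G'=E'\cap\Omega$.

After decreasing $r_0$, we can choose $\theta$ as in (1) such that $10\|j(x)-x\|\le\theta(x)$ on $G$ and $10\|j'(x')-x'\|\le\theta(x')$ on $G'$. Put
$$R=\{(x,x')\in E\times E':\ p(x)=p'(x'),\ \|x-x'\|\le\theta(x)\}.$$
Let $R_1$ be the open subset of $R$ where $x\in\Omega$, and $R_2$ the open subset where $x'\in\Omega$.

Apply Lemma 5.1 twice, each time with $y$ the inclusion of $W$:

- to the family $E'$, with $W=G$, $c=j$ and $\zeta_x\equiv\theta(x)$;
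- to the family $E$, with $W=G'$, $c=j'$ and $\zeta_{x'}=\theta$.

This gives $R_1\times H\cong G\times H$ over $G$, and $R_2\times H\cong G'\times H$ over $G'$. Since $H\cong D$, Proposition 7.1 yields homeomorphisms over $\mathcal B$,
$$f_1:R_1\times H\to G,\qquad f_2:R_2\times H\to G',$$
with $\|f_1(x,x',v)-x\|\le\theta(x)$ and $\|f_2(x,x',v)-x'\|\le\theta(x')$.

Recall that $\theta(y)\le\|y\|/10$. So the images of $(R_1\cap R_2)\times H$ under $f_1$ and $f_2$ are open sets containing all sufficiently small nonzero points of $E$ and $E'$, respectively.

The four points $f_1(x,x',v)$, $x$, $x'$ and $f_2(x,x',v)$ have comparable norms. Their mutual distances are $o(\|x\|)$, uniformly in $v$. Therefore $h=f_1f_2^{-1}$, extended by $h(0)=0$, is a local homeomorphism over $\mathcal B$ that is tangent to the identity. This completes the proofs of Theorem 4.1 and Theorem A. ∎

## 9. Proof of Proposition C

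By [ELP], there is a Banach space $F$, not isomorphic to a Hilbert space, with a surjective operator $q:F\to\ell_2$ whose kernel $F_0$ is isomorphic to $\ell_2$. Such an $F$ is separable and reflexive. Put
$$X=F_0\times F\times\mathbb R,\qquad Y=F\times\ell_2\times\mathbb R,\qquad Z=\ell_2,$$
$$\varphi(k,w,t)=(k-tw,\ qw,\ t),\qquad \psi(y,z,t)=qy+tz.$$
Then $\psi\circ\varphi=0$ and $b$ is surjective. Also $\operatorname{im}a=\ker b=F_0\times\ell_2\times\mathbb R$. So (H) holds, and $K$ is isomorphic to $\ell_2$.

A Lipschitz map from an open subset of a separable Banach space into a reflexive space has a point of Gâteaux differentiability [BL, Theorem 6.42]. We use this twice.

For fixed $t\ne0$, the map $w\mapsto(-tw,qw,t)$ is a bi-Lipschitz embedding of $F$ in $S$. So every neighbourhood of $0$ in $S$ contains a bi-Lipschitz copy of a ball of $F$. If such a neighbourhood embedded bi-Lipschitzly in $K$, differentiation would give an isomorphic embedding of $F$ in $\ell_2$. This is impossible.

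Suppose that $\varphi:X\to S$ had a Lipschitz local right inverse. Restrict it to the points $(0,z,0)\in S$. Its middle component is then a Lipschitz local section of $q$. Differentiation gives a bounded linear section, so $F\cong F_0\oplus\ell_2$. This is again impossible. ∎
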